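# Stripe supersolidity at arbitrarily strong non-axisymmetric dipolar coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dense stripes separated by nearly empty channels form a supersolid only if tunneling through the channels locks their phases. We prove that this happens in the soft-core Bose–Hubbard model with interaction $V_2(x^2-y^2)/r^5+W_6/r^6$, where a particle-side stripe supersolid was recently reported from finite-lattice simulations. Take $0\le W_6\le V_2/2$, any hopping $t>0$, and $U$ in an explicit window below $U_*\simeq3.71V_2+0.437W_6$. At sufficiently high filling, and in the thermodynamic limit, the ground state has $(\pi,0)$ long-range order, positive compressibility, positive winding stiffness along both axes, and almost complete condensation. No coupling is rescaled with the filling. The threshold is sharp: for $U>U_*$ the stripe contrast vanishes at high filling. On the hole side, and for hard-core bosons, the condensate fraction tends to zero as $V_2/t\to\infty$.

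**Introduction.—** Supersolids of soft-core lattice bosons are known mainly from mean-field theory and simulation [1,2]. Zhang [3], extending a hard-core study [4], simulated a dipolar interaction that repels along $x$ and attracts along $y$. Above half filling, stripe order coexisted with compressibility and superfluid stiffness, provided the onsite repulsion was soft enough. The evidence comes from finite lattices, mostly $24\times24$. Does such coexistence survive the thermodynamic limit, even when the stripes are coupled only by very weak tunneling? What fixes the relevant scale of $U$?

Reflection positivity proves condensation for half-filled hard-core bosons [5], also in an imposed staggered potential [6], but it is not available here. We build on two other ideas:

- Yin and Lucas [7] proved discrete symmetry breaking without a spectral gap by a quantum Peierls argument.
- Unpredictable paths [8,9] give second-moment proofs of continuous symmetry breaking [10,11]. A comparison of world-line measures along such paths recently proved condensation in the dilute three-dimensional hard-sphere gas [12].

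This Letter answers both questions at high filling. We extend the Peierls argument to unbounded occupations and a sign-changing $r^{-3}$ tail, and convert its conclusion into an operator inequality. That inequality lets us carry a world line through spontaneously formed channels that contain almost no bosons.

**Model and diagnostics.—** On an $L\times L$ torus with $L$ even, let

$$
H=-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+{\rm H.c.})+H_0,\qquad
H_0(\mathbf n)=\tfrac12\sum_{i,j}A_{ij}n_in_j-\left(\mu+\tfrac U2\right)N. \tag{1}
$$

Here $A_{ij}$ is $U\delta_{\mathbf r,0}+V(\mathbf r)$ summed over periodic images, with $V(0)=0$ and

$$
V(\mathbf r)=V_2\frac{x^2-y^2}{r^5}+\frac{W_6}{r^6},\qquad V_2>0,\quad 0\le W_6\le V_2/2 .
$$

This is the model of Ref. [3], which uses $W_6/V_2=3/7$. Self-images shift $U$ and $\mu$ by $O(L^{-6})$. With $\widetilde V$ the lattice Fourier transform and $\mathbf Q=(\pi,0)$, define

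$$
U_*=-\widetilde V(\mathbf Q)\simeq3.71V_2+0.437W_6,\qquad g_x=\tfrac23V_2+2W_6 . \tag{2}
$$

In the half-filled stripe solid at $t=0$, adding a boson on a stripe costs $U-U_*$ more than adding it in a channel. Thus $U_*$ is the point where doublons and interstitials are degenerate.

**Observables and phase criteria.—** Let $\psi$ be any normalized Fock-space ground state with definite $N$. Write $E_0$ for its energy and $\bar n=N/L^2$ for its filling. By Perron–Frobenius, $\psi$ is unique in its sector, positive, and translation invariant. We use

$$
S(\mathbf q)=L^{-2}\Big\langle\Big|\sum_j(n_j-\bar n)e^{i\mathbf q\cdot j}\Big|^2\Big\rangle,\qquad
N_{\mathbf q}=\langle\tilde b_{\mathbf q}^\dagger\tilde b_{\mathbf q}\rangle,\qquad
\tilde b_{\mathbf q}=L^{-1}\sum_je^{-i\mathbf q\cdot j}b_j .
$$

The stripe contrast $S(\mathbf Q)/(\bar nL)^2$ is at most one.

Let $\mathbb P$ be the ground-state world-line measure on an imaginary-time interval of length $\tau$. Let $W_\alpha$ be the net number of hops in direction $\alpha\in\{x,y\}$, divided by $L$. The ground-state version of the winding stiffness [13] used in Ref. [3] is

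$$
\rho_{s,\alpha}(\tau)=\mathbb E\,W_\alpha^2/(\tau t).
$$

**Particle-side supersolidity.—** Our main result establishes all three supersolid criteria of Ref. [3], together with condensation.

**Theorem 1.** *Let $U_*-g_x<U<U_*$, $t>0$, and $0<\epsilon<1/4$. There are $\mu_0$ and $c>0$ such that, for every $\mu\ge\mu_0$ and all sufficiently large even $L$:*

*(a) $S(\mathbf Q)\ge(1-\epsilon)\bar n^2L^2$.*

*(b) $N_0+N_{\mathbf Q}\ge(1-\epsilon)N$, and $N_0\ge N_{\mathbf Q}$.*

*(c) $\rho_{s,x}(\tau)\ge c$ and $\rho_{s,y}(\tau)\ge c$ for all $0<\tau\le cL^2$.*

*The compressibility is also bounded below:*

*(d) $\liminf_{L\to\infty}[\bar n(\mu_2)-\bar n(\mu_1)]\ge c(\mu_2-\mu_1)$ whenever $\mu_2>\mu_1\ge\mu_0$.*

Part (c) covers both $\tau\propto L$ and the limit $L\to\infty$ followed by $\tau\to\infty$. Both order parameters are nearly saturated in one state, so the coexistence does not come from a mixture of a solid and a uniform superfluid.

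The ratio $V_2/t$ may be arbitrarily large. Stripe sites hold about $2\bar n$ bosons, while the mean channel occupation stays bounded. We also show that $\rho_{s,x}\le C\sqrt{\bar n}$. The superfluid fraction across the stripes is therefore positive but tends to zero as condensation becomes complete.

**Soft-core control.—** The second result shows the roles of the conditions on $U$ and on the filling.

**Theorem 2.** *(a) If $U>U_*$ and $t>0$, then $S(\mathbf q)/(\bar nL)^2\le C/\bar n$ for all $\mathbf q$ and all large $\mu$, uniformly in $L$.*

*(b) If $U>U_*-g_x$, or if the bosons are hard-core, every nonempty ground state satisfies*

$$
\max_{\mathbf q}\frac{N_{\mathbf q}}N\le C\left[\frac{(1+\bar n)\,t}{V_2}\right]^{1/4}+\frac2{L^2},
$$

*where $C$ depends only on $U/V_2$ and $W_6/V_2$.*

The high-filling stripe contrast thus jumps from one to zero exactly at $U_*$. At strong coupling, a condensate fraction of order one requires $\bar n\gtrsim V_2/t$. This excludes the hole side and the hard-core model, whereas Theorem 1 shows that soft-core particle doping attains it.

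**Connection with simulations.—** For $(V_2,W_6)/t=(3.5,1.5)$, the window in Theorem 1 is approximately $8.3<U/t<13.6$. It contains the value $U/t=12$ simulated in Ref. [3]. The other values reported to be supersolid, $U/t=15$ and $18$, exceed $U_*$, so their stripe contrast must fade at high filling.

We do not evaluate $\mu_0$, and the proof does not establish the simulated window near $\bar n\simeq0.6$. Theorem 2(b) bounds the hole-side condensate but does not show that it vanishes exactly.

**Conclusion.—** The non-axisymmetric dipolar model has a stripe supersolid in the thermodynamic limit at every nonzero hopping. The off-site kernel fixes both the ordering vector and the exact high-filling softness threshold. Complete proofs are given in the Supplemental Material.

**References**

[1] A. van Otterlo and K.-H. Wagenblast, Phys. Rev. Lett. **72**, 3598 (1994).
[2] P. Sengupta, L. P. Pryadko, F. Alet, M. Troyer, and G. Schmid, Phys. Rev. Lett. **94**, 207202 (2005).
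[3] C. Zhang, arXiv:2608.12867.
[4] C. Zhang, arXiv:2605.25019.
[5] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).
[6] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
[7] C. Yin and A. Lucas, arXiv:2603.13212.
[8] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998).
[9] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).
[10] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).
[11] C. Garban and T. Spencer, arXiv:2109.01617.
[12] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.
[13] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).
[14] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

---

# Supplemental Material

Set $V_2=1$ and $\mathcal H=H-E_0$, so $\mathcal H\ge0$ on all of Fock space. Positive constants $c,C$ depend only on $t,U,W_6$. Site distances $|\cdot|$ are maximum-norm torus distances, and $J(j)=(1+|j|)^{-3}$. A site is *even* if its $x$ coordinate is even. From the end of Lemma 1 through Sec. IV, the hypotheses of Theorem 1 are assumed.

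## I. Momentum-space bounds and stripe normal form

**Lemma 1.** *With $g_y=1.53-3.02W_6>0$,*

$$
\widetilde V(q_x,0)-\widetilde V(\mathbf Q)\ge g_x(1+\cos q_x),\qquad
\widetilde V(\mathbf q)-\widetilde V(q_x,0)\ge g_y(1-\cos q_y).
$$

*Proof.* Put $D=(x^2-y^2)/r^5=\frac13(\partial_x^2-\partial_y^2)r^{-1}$. For $y>0$, the transform of $r^{-1}$ in $x$ is the Bessel function $2K_0(|k|y)$. Hence

$$
-\int D\,e^{-ikx}dx=\frac23\int_{|k|}^\infty\frac{k^2+s^2}{\sqrt{s^2-k^2}}\,e^{-sy}ds .
$$

By Poisson summation, $D_q(y)=-\sum_xD(x,y)e^{iqx}$ is a positive mixture of decaying exponentials in $y$. So is $D_0(y)-2/(3y^2)$, which omits the term $k=0$. Using $D(x,1)\le x^{-3}$ for $x\ge5$,

$$
D_q(1)\ge1-2\sum_{x\ge2}D(x,1)\ge0.768 .
$$

For $G(y)=\sum_xr^{-6}$ we have $G(1)>1.266$. Also $\sum_{y\ge1}y^2G(y)=\frac14\sum_{\mathbf r\ne0}r^{-4}$. This equals $\zeta(2)$ times Catalan's constant, which is below $1.507$.

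Since $1-\cos qy\le y^2(1-\cos q)$,

$$
\widetilde V(\mathbf q)-\widetilde V(q_x,0)\ge2\sum_{y\ge1}(1-\cos q_yy)[D_{q_x}(y)-W_6G(y)]\ge g_y(1-\cos q_y).
$$

On the axis, antisymmetry of $D$ under $x\leftrightarrow y$ gives

$$
\widetilde V(q,0)=-2\zeta(3)+2\zeta(6)W_6+2\sum_{x\ge1}[D_0(x)+W_6G(x)]\cos qx. \tag{S1}
$$

Take $0\le q\le\pi$ and subtract the value at $\pi$. The term $2/(3x^2)$ contributes $(\pi-q)^2/3\ge\frac23(1+\cos q)$. The rest of $D_0$ contributes a nonnegative amount, because each Poisson kernel is smallest at $\pi$. The core contributes at least $2W_6[2G(1)-1.507](1+\cos q)\ge2W_6(1+\cos q)$. ∎

The numbers in Eq. (2) follow from (S1) at $q=\pi$, with $D_0(1)\simeq0.772$ and $D_0(x)\simeq2/(3x^2)$ for $x\ge2$.

*Normal form.* Let $a=(U_*-U)/2$, so that $0<2a<g_x$. Put

$$
\widetilde K(\mathbf q)=U+\widetilde V(\mathbf q)-2a\cos q_x=\widetilde V(\mathbf q)-\widetilde V(\mathbf Q)-2a(1+\cos q_x).
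$$

With $p_1=|1+e^{iq_x}|^2$ and $p_2=|1-e^{iq_y}|^2$, write $\widetilde K=M_1p_1+M_2p_2$ as follows. Near $\mathbf Q$ take

$$
M_1=\widetilde K(q_x,0)/p_1,\qquad M_2=[\widetilde K(\mathbf q)-\widetilde K(q_x,0)]/p_2 .
$$

Away from $\mathbf Q$ take $M_1=M_2=\widetilde K/(p_1+p_2)$. Join the two choices by a smooth partition of unity. Lemma 1 gives $M_1,M_2\ge c$.

The $k$th differences of $V$ decay as $r^{-3-k}$, so $\widetilde K$ is smooth away from $0$. The first pair of quotients is then smooth by reflection symmetry. Each $M_\nu$ is therefore a smooth function plus a smooth multiple of $\widetilde K$. It follows that the real-space kernel of $M={\rm diag}(M_1,M_2)$ is $O(J)$, and its first differences are $O((1+|j|)^{-4})$. Periodization preserves these bounds.

Let $\rho$ be the integer nearest to $(2\mu+U)/\widetilde K(0)$; it is large when $\mu$ is large. Set

$$
u_i=n_i/\rho,\qquad d_i=(u_i+u_{i+\hat x}-1,\ u_{i+\hat y}-u_i),\qquad e_i=|d_i|^2+u_iu_{i+\hat x}.
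$$

Completing the square gives, with a number $|\mu'|\le C$,

$$
H_0={\rm const}+\rho^2\mathcal E-\mu'N,\qquad
\mathcal E=\tfrac12(d,Md)+a\sum_iu_iu_{i+\hat x}\ge c\sum_ie_i. \tag{S2}
$$

The two stripe patterns $s_i^\pm=[1\pm(-1)^{x_i}]/2$ have $\mathcal E=0$.

Define $\sigma_i=(-1)^{x_i}$ if $u_i\ge u_{i+\hat x}$, and the opposite sign otherwise. For $j\in\{i,i+\hat x\}$,

$$
|u_j-s_j^{\sigma_i}|\le2\sqrt{e_i},\qquad u_j\le4e_i\ \text{ if }s_j^{\sigma_i}=0. \tag{S3}
$$

To see this, call the two values $p\ge q$. Then $q^2\le pq\le e_i$ and $|p+q-1|\le\sqrt{e_i}$, which gives the first bound. For the second, either $p\ge1/4$ and $q\le4pq$, or $q<1/4\le e_i$.

In particular $u_i\le2+e_i$. The hopping term has norm at most $4tN$. Comparing $\psi$ with the Fock state $\rho s^+$ therefore yields

$$
\langle e_i\rangle\le C/\rho. \tag{S4}
$$

By (S3), the channel occupation satisfies $\langle\min(n_i,n_{i+\hat x})\rangle\le C$.

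## II. Stripe order and local energy bounds

Call $i$ *bad* if $e_i>1/100$, and *good* otherwise. By (S3), every bond on which $\sigma$ changes sign has a bad endpoint. Join bad sites at distance at most $2R$ into clusters, with the constant $R$ fixed below. Write $\Gamma^R$ for the $R$-neighborhood of a set $\Gamma$.

The sign-changing bonds that touch one cluster form closed dual curves, because the bad corners of a plaquette belong to a single cluster. Call a cluster *small* if its diameter is below $L/10$. For a small cluster $\Gamma$, these bonds are the sign changes of a unique function $\pi_\Gamma=\pm1$ that equals $+1$ outside a rectangle just surrounding $\Gamma$.

If all clusters are small, $\Sigma=\sigma_i\prod_\Gamma\pi_\Gamma(i)$ is independent of $i$. It is the global stripe parity. Otherwise set $\Sigma=0$. Let $\chi_i$ be the indicator that $i$ is bad or $\sigma_i\ne\Sigma$.

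**Lemma 2.** *For large $\rho$ and $L$, on all of Fock space,*

$$
\rho^2e_i\le C(\mathcal H+\rho^2),\qquad \rho^2\chi_i\le C(\mathcal H+1). \tag{S5}
$$

*In $\psi$, the probability that some cluster has diameter at least $L/100$ is at most $e^{-cL}$.*

*Proof.* A *contour* is a triple $(\Gamma,\pi,\varsigma)$. It consists of a nonempty set $\Gamma$, a function $\pi=\pm1$ whose sign-changing bonds all touch $\Gamma$, and a sign $\varsigma$. Fix one.

*Step 1: translating a domain.* For $B\supset\Gamma$, let $\Lambda_\pm=\{\pi=\pm1\}\setminus B$. These two sets are not adjacent. Obtain $u'$ from $u$ by keeping the occupations on $\Lambda_+$, translating those on $\Lambda_-$ by $\hat x$, and filling all remaining sites with $s^\varsigma$. Put

$$
e(B)=\sum_{b\in B}e_b,\qquad \lambda(B)=\sum_{b\in B,\ j\notin B}J(b-j)e_j .
$$

Let $v_B$ count the sites within distance 2 of $B$ at which $\sigma\ne\varsigma\pi$.

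Split $d=d_B+d_++d_-$ by restriction, and let $d_-^{\to}$ be the translate of $d_-$. Then $d'=d_\partial+d_++d_-^{\to}$, where $d_\partial$ is supported within distance 1 of $B$. It is controlled by the values of $d$ and $u-s^{\varsigma\pi}$ at nearby sites outside $B$. Hence (S3) gives $\|d_\partial\|^2\le C[\lambda(B)+v_B]$. Both parts of (S3) together give the same bound for the sum of the newly created products $u'_iu'_{i+\hat x}$.

Translation invariance of $M$ gives

$$
\begin{aligned}
(d,Md)-(d',Md')={}&(d_B,Md_B)+2(d_B,M(d_++d_-))\\
&-(d_\partial,Md_\partial)-2(d_\partial,M(d_++d_-^{\to}))+2(d_+,M(d_--d_-^{\to})).
\end{aligned}
$$

The first term is at least $c\|d_B\|^2$. By Cauchy–Schwarz, the second and fourth are bounded by $C\|d_B\|\sqrt{\lambda(B)}$ and $C\|d_\partial\|\sqrt{\lambda(B)}$.

The last term involves only a difference of $M$. It is bounded by

$$
C\sum_{i\in\Lambda_+,\,j\in\Lambda_-}(e_i+e_j)\,|i-j|^{-4}\le C\lambda(B).
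$$

To check this inequality, follow a lattice path along a shortest segment from $i$ to $j$. It meets some $b\in B$. For fixed $i$ and $b$, at most $Cs/|i-b|$ such endpoints $j$ lie at distance $s$, and $s\ge c|i-b|$. Summing $s^{-4}$ over them gives $CJ(i-b)$. The same holds with $i$ and $j$ exchanged.

Altogether, $\mathcal E(u)-\mathcal E(u')\ge c\,e(B)-C[\lambda(B)+v_B]$.

Now apply this operation to an arbitrary quantum state: trace out $B$, relabel the other sites, and insert Fock states. The result has energy at least $E_0$. Hopping inside $\Lambda_\pm$ is unchanged. The remaining hopping terms and $\mu'N$ change by at most the expectation of $C\sum(n_i+\rho)$, summed over sites within distance 2 of $B$. That sum is at most $C\rho[|B|+e(B)+\lambda(B)]$. For large $\rho$, therefore,

$$
\mathcal H\ge\rho^2[c_1e(B)-C\lambda(B)-Cv_B]-C\rho|B|. \tag{S6}
$$

*Step 2: averaging over $B$.* Let $\varphi(j)=(1+|j|/r_0)^{-5/2}$, with $r_0\ge3$. Then

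$$
\sum_bJ(b-j)|\varphi(b)-\varphi(j)|\le C\frac{\log r_0}{r_0}\varphi(j). \tag{S7}
$$

Indeed, put $s=r_0+|j|$. The terms with $|b-j|\le s/2$ give at most $C\varphi(j)(\log s)/s$. The others give at most $C\varphi(j)/s+Cr_0^2s^{-3}\le C\varphi(j)/r_0$.

Set $\theta_j=\min\{1,\sum_{k\in\Gamma}\varphi(j-k)\}$. Integrate (S6) over the sets $B=\{\theta>s\}$, $0<s<1$. Then $e(B)$ integrates to $\sum_j\theta_je_j$, and $\lambda(B)$ integrates to $\sum_{b,j}J(b-j)(\theta_b-\theta_j)_+e_j$. By (S7), a fixed large $r_0$ makes the latter contribution at most half the former.

Let $v$ count the sites of $\Gamma^R$ with $\sigma\ne\varsigma\pi$, plus the good sites of $\Gamma$. The integral of $v_B$ is at most $v+C|\Gamma|\sum_{|j|>R-2}\varphi(j)$. The integral of $|B|$ is at most $Cr_0^2|\Gamma|$. Also $\sum_j\theta_je_j\ge(|\Gamma|-v)/100$. Fixing $R$ large and then taking $\rho$ large gives

$$
\mathcal H\ge\rho^2(c_2Y-C_2v),\qquad Y=|\Gamma|+\sum_j\theta_je_j. \tag{S8}
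$$

Since $v\le C|\Gamma|$, the choice $\Gamma=\{i\}$, $\pi=1$ proves the first inequality in (S5).

*Step 3: the probability of a contour.* We use the bottleneck iteration of Ref. [7]. Let $F$ be any function of the occupations with $0\le F\le c_2\rho^2/4$. Let $\phi$ be a normalized ground state of $H-F$, with energy $E'\le E_0$. Let $P_k$ project onto $v\le k$. For $k\le c_2|\Gamma|/(4C_2)$, Eq. (S8) gives

$$
\tfrac12c_2\rho^2\|\sqrt YP_k\phi\|^2\le\langle P_k\phi,(H-F-E')P_k\phi\rangle .
$$

By the eigenvalue equation, the right side contains only hops that connect $v\le k$ with $v>k$. Such a hop lies in $\Gamma^{R+2}$ and changes $v$ by at most 10. The number of bosons in $\Gamma^{R+2}$ is at most $C\rho Y$. Cauchy–Schwarz therefore gives

$$
\|\sqrt YP_k\phi\|\le(C/\rho)\,\|\sqrt YP_{k+10}\phi\| .
$$

Equation (S8) also gives $\langle\phi,Y\phi\rangle\le C|\Gamma|$. Iterating,

$$
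\|P_0\phi\|^2\le C\,(C/\rho)^{2+2\lfloor c|\Gamma|\rfloor}. \tag{S9}
$$

*Step 4: counting.* Each small cluster defines a contour $(\Gamma,\pi_\Gamma,\varsigma)$ with $v=0$, because $\sigma\pi_\Gamma$ is constant on the connected set $\Gamma^R$.

If other clusters exist, their union also defines a contour with $v=0$. Take $\pi=\sigma\prod_{\rm small}\pi_{\Gamma'}$ and $\varsigma=+$. Each $\pi_{\Gamma'}$ is constant on the neighborhood of a non-small cluster. It equals $+1$ there, since that neighborhood leaves the rectangle of $\Gamma'$.

If $\chi_i=1$, then either such a union exists or a small cluster $\Gamma$ lies within distance $C|\Gamma|$ of $i$. There are at most $C^k$ contours of these types with $|\Gamma|=k$. For unions, note that each component has at least $cL$ sites, so placing the components costs at most $(L^2)^{k/(cL)}\le C^k$.

Summing (S9) gives $\langle\phi,\chi_i\phi\rangle\le C\rho^{-2}$. Summing over all locations and $k\ge cL$, with $F=0$, gives the exponential bound. Finally, choose $F=c_2\rho^2\chi_i/4$. Then $E'\ge E_0-\langle\phi,F\phi\rangle\ge E_0-C$, which is the second inequality in (S5). ∎

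*Proof of Theorem 1(a).* Set $s^0=0$. Equations (S3)–(S5) give $\langle|u_i-s_i^\Sigma|^2\rangle\le C/\rho$, and $\Sigma=0$ has probability at most $C\rho^{-2}$. Hence both $\bar n$ and $\sqrt{S(\mathbf Q)}/L$ equal $\rho/2+O(\sqrt\rho)$. ∎

## III. World-line insertion across empty channels

Let $\mathcal S$ be the set of configurations with $\Sigma=+$ and all cluster diameters below $L/100$. Put $\psi_+=1_{\mathcal S}\psi$. Translation by $\hat x$ reverses $\Sigma$, so $\|\psi_+\|^2\to1/2$ as $L\to\infty$.

Changing a configuration of $\mathcal S$ at one site, or at two adjacent sites, leaves $\Sigma=+$. Indeed, the affected clusters stay within distance $L/40$ of the change, and $\Sigma$ can be evaluated at the antipodal site.

A *history* $\omega$ is a time-dependent configuration that changes by nearest-neighbor hops. Its weight is

$$
w(\omega)=e^{-\int(H_0-E_0)d\tau}\prod_{\text{hops }i\to j}t\,n_i ,
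$$

where $n_i$ is the occupation just before the hop. With $\mathbf n!=\prod_in_i!$, the Dyson series reads

$$
\langle\mathbf n'|e^{-\tau\mathcal H}|\mathbf n\rangle=\sqrt{\mathbf n'!/\mathbf n!}\int_{\mathbf n\to\mathbf n'}w(\omega)\,d\omega .
$$

Here $d\omega$ sums over hop sequences and integrates over their times. Multiplying by $\psi(\mathbf n')\psi(\mathbf n)$ defines $\mathbb P$.

**The inserted path.** Fix a large integer $\ell$. Put $T=\lfloor L^2/\ell\rfloor$ and $\tau_*=T+\ell^{-4}$. In this section $c,C$ are independent of $\ell$. The symbol $o(1)$ refers to $L\to\infty$ followed by $\rho\to\infty$, at fixed $\ell$.

Let $o$ be the origin. Let $z\in\mathbb Z^2$ be an even site whose coordinates are at most $T/2$ in absolute value. All estimates are uniform in $z$.

Consider the tent functions $h_{j,p}(k)=(2^j-|k-p2^j|)_+$, with integers $j\ge1$ and $p$, that are supported in $[0,T]$. Take independent $\zeta_{j,p}$, uniform in $[-1,1]^2$, and define componentwise

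$$
X_k=\Big\lfloor\frac kT\Big(\frac{z_x}2,\frac{z_y}\ell\Big)+\frac1{25}\sum_{j,p}2^{-j/4}\zeta_{j,p}h_{j,p}(k)\Big\rfloor .
$$

This is a version of the multiscale paths of Refs. [8,9] with both ends fixed. Its increments lie in $\{-1,0,1\}^2$, because $\frac12+\frac2{25}\sum_{j\ge1}2^{-j/4}<1$.

Take independent $\upsilon_k$, uniform in $\{0,\dots,\ell-1\}$. The *route* is $\mathbf r_k=(2X_k^1,\ \ell X_k^2+\upsilon_k)$ for $0\le k<T$, with $\mathbf r_T=z$. The path $\gamma$ starts at $o$ and performs two stages in each period $[k,k+1]$.

- **Vertical stage**, of duration $\ell^{-4}$. The path moves along its column to $\mathbf r_k$. The stage has $2\ell$ equal slots. In each slot the path makes one hop at a uniform time, until it arrives.
- **Horizontal stage**, for the rest of the period. If $\mathbf r_{k+1}$ is in the same column, the path rests. Otherwise it reaches that column by two hops. The first occurs after a uniform wait in $[0,1/2]$, and the second after a further uniform wait in $[0,1/\rho]$.

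A final vertical stage ends at $z$ at time $\tau_*$. Project $\gamma$ to the torus, and let $q(\gamma)$ be the density of its law with respect to hop times.

**Comparison of measures.** Let $\psi_z$ be $\psi_+$ restricted to $|u_z-1|\le\rho^{-1/4}$. Let $\mathcal A$ be the event that $\omega$ stays in $\mathcal S$ throughout $[0,\tau_*]$ and ends with $|u_z-1|\le\rho^{-1/4}$.

Write $\delta_i$ for one boson at $i$. On histories of $N+1$ bosons, define $d\nu=f_0(\tilde\omega_0)\,w(\tilde\omega)\,f_1(\tilde\omega_{\tau_*})\,d\tilde\omega$, where

$$
f_0(\mathbf n+\delta_o)=\psi_+(\mathbf n)/\sqrt{\mathbf n!},\qquad f_1(\mathbf n+\delta_z)=\sqrt{\mathbf n!}\,\psi_z(\mathbf n),
$$

and both functions vanish otherwise. The measure $\nu$ depends on $z$ only through its image on the torus.

Sample $\omega$ from $1_{\mathcal A}\mathbb P$ and add an independent $\gamma$. The resulting measure is $\mathcal L\,d\nu$, with

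$$
\mathcal L(\tilde\omega)=\sum_\gamma q(\gamma)\,1_{\mathcal A}(\tilde\omega-\gamma)\frac{w(\tilde\omega-\gamma)}{w(\tilde\omega)} .
$$

The sum runs over paths whose hops are among those of $\tilde\omega$.

**Lemma 3.** *For large $\ell$,*

$$
\int d\nu\le\tfrac12+o(1),\qquad\int\mathcal L\,d\nu=\tfrac12+o(1),\qquad\int\mathcal L^2d\nu\le\tfrac12+\frac C\ell+o(1).
$$

*Proof. Step 1: the first two integrals.* The Dyson series gives

$$
\int d\nu=\big\langle b_z^\dagger(n_z+1)^{-1}\psi_z,\ \Phi\big\rangle,\qquad\Phi=e^{-\tau_*\mathcal H}b_o^\dagger\psi_+. \tag{S10}
$$

By Sec. II and $\mathcal H\ge0$, the squared norms of these two vectors are at most $(1+o(1))/(2\rho)$ and $(1+o(1))\rho/2$. This proves the first bound.

The second integral is $\mathbb P(\mathcal A)$, which is at most $1/2$. Apply Jensen's inequality to $\mathcal H$ compressed to $\mathcal S$. The probability of staying in $\mathcal S$ is then at least

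$$
\|\psi_+\|^2\exp\left[-\tau_*\langle\psi_+,\mathcal H\psi_+\rangle/\|\psi_+\|^2\right].
$$

A hop out of $\mathcal S$ creates a cluster of diameter at least $L/100$. The eigenvalue equation and Lemma 2 therefore give $\langle\psi_+,\mathcal H\psi_+\rangle\le4tNe^{-cL}$. By Chebyshev's inequality, the condition on $u_z$ removes probability $O(\rho^{-1/2})$. This proves the second statement.

*Step 2: two paths.* The integral of $\mathcal L^2$ involves two independent routes and the weight

$$
w(\tilde\omega-\gamma)\,w(\tilde\omega-\gamma')/w(\tilde\omega).
$$

When the paths are at $i$ and $i'$, put $\mathbf m=\tilde{\mathbf n}-\delta_i-\delta_{i'}$. The allowed states have $\mathbf m+\delta_i\in\mathcal S$ and $\mathbf m+\delta_{i'}\in\mathcal S$. There are two kinds. *Regular* states have $\mathbf m\ge0$, and then $\Sigma(\mathbf m)=+$. *Exceptional* states have $i=i'$ and $m_i=-1$.

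The weight consists of the following factors.

1. The potential is $H_0(\mathbf m)-E_0-A_{ii'}$, because $H_0$ is a quadratic polynomial.
2. A hop out of $k$ that belongs to neither path has weight $tm_k$. If $k=i=i'$, its weight is instead $t(m_k+1)^2/(m_k+2)=tm_k+t/(m_k+2)$.
3. A hop that belongs to exactly one path leaves $\mathbf m$ unchanged and has weight at most 1.
4. A hop $i\to j$ shared by both paths gives $\mathbf m'=\mathbf m+\delta_i-\delta_j$ and has weight $1/[t(m_i+2)]$. Its time is integrated only once.

Multiply each transition by $\sqrt{\mathbf m'!/\mathbf m!}$, with $(-1)!=1$. Then

$$
\int\mathcal L^2d\nu=\mathbb E_{\rm routes}\langle\xi_1,\mathcal U\xi_0\rangle,
$$

where $\mathcal U$ is the product of the propagators of the stages. The boundary vectors are

$$
\xi_0(\mathbf n-\delta_o)=\frac{\psi_+(\mathbf n)}{\sqrt{\max(n_o,1)}},\qquad\xi_1(\mathbf n-\delta_z)=\sqrt{n_z}\,\psi_z(\mathbf n).
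$$

On $\mathcal S$ we have $n_o\ge0.8\rho$ unless $\chi_o=1$, an event of probability $O(\rho^{-2})$. Together with the concentration of $u_o$, this gives $\|\xi_0\|\|\xi_1\|\le\frac12+o(1)$. It remains to prove $\mathbb E\|\mathcal U\|\le1+C/\ell$.

A shared hop is an injective transition. Its matrix element is at most

$$
\frac{\sqrt2}{t\sqrt{(m_i+2)(m_j'+2)}}. \tag{S11}
$$

*Step 3: evolution between path hops.* If $i\ne i'$, the generator is a compression of $-\mathcal H+A_{ii'}$. Norms therefore grow at rate at most $|A_{ii'}|\le CJ(i-i')$.

If $i=i'$, call the generator $\mathcal G_i$. Identify each exceptional state with the Fock state $\mathbf n=\mathbf m+\delta_i$, in which site $i$ is empty. Let $\mathcal Q(\xi)\ge0$ be the sum of the expectations of $\mathcal H$ in the regular and exceptional parts of $\xi$. The form $\langle\xi,\mathcal G_i\xi\rangle$ differs from $-\mathcal Q(\xi)$ by three kinds of terms:

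- the constant $A_{ii}$ on regular states;
- the potential $H_0(\mathbf n+\delta_i)-H_0(\mathbf n)$ on exceptional states;
- extra hops between $i$ and a neighbor $l$. Outgoing ones have elements $t(m_i+2)^{-1}\sqrt{(m_l+1)/\max(m_i,1)}$. Incoming ones start from exceptional states and have elements $t\sqrt{m_l}$.

All of these are at most $C\rho\sqrt{Z_i}$, where $Z_i=1+\sum_jJ(i-j)e_j$. If $i$ is even and $\bar\chi=\max_{|l-i|\le1}\chi_l$ vanishes, they are at most $C$. Indeed, the state is then regular, with $m_i\ge0.8\rho$ and $m_l\le1.2\rho$.

Lemma 2 gives $Z_i\le C+C\mathcal H/\rho^2$ and $\rho^2\bar\chi\le C(\mathcal H+1)$. Bound the off-diagonal terms using $2|\xi\xi'|\le\xi^2+\xi'^2$. For even $i$, use $C\rho\bar\chi\sqrt{Z_i}\le\epsilon_0\rho^2\bar\chi+C^2Z_i/\epsilon_0$ with a small fixed $\epsilon_0$. For odd $i$, use $\sqrt{Z_i}\le Z_i$. For real $\xi$ and large $\rho$, this gives

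$$
\langle\xi,\mathcal G_i\xi\rangle\le
\begin{cases}-\tfrac12\mathcal Q(\xi)+C\|\xi\|^2,&i\text{ even},\\ C\rho\|\xi\|^2,&i\text{ odd}.\end{cases}
\tag{S12}
$$

For even $i$, differentiating $\|e^{s\mathcal G_i}\xi\|^2$ shows that $\int_0^1\mathcal Q(e^{s\mathcal G_i}\xi)\,ds\le C\|\xi\|^2$. Since $(m_i+2)^{-1}\le C/\rho+\chi_i$, Lemma 2 gives

$$
\int_0^1\big\|(m_i+2)^{-1/2}e^{s\mathcal G_i}\xi\big\|^2ds\le\frac C\rho\|\xi\|^2. \tag{S13}
$$

The same holds for the adjoint of $\mathcal G_i$.

*Step 4: one period.* Consider a vertical slot, of length $\Delta=\ell^{-5}/2$. Its unshared contribution has norm at most $e^{C\Delta}$. A shared hop has time density $\Delta^{-2}$. By (S11), (S13), and Cauchy–Schwarz, it contributes at most $C\Delta^{-3/2}\rho^{-1/2}$.

If $|\mathbf r_k-\mathbf r_k'|>8\ell$, the paths do not meet during the stage, and the growth rate is at most $CJ(\mathbf r_k-\mathbf r_k')$. Otherwise $J(\mathbf r_k-\mathbf r_k')\ge c\ell^{-3}$. In both cases, for large $\rho$, the vertical stage has norm at most $\exp[CJ(\mathbf r_k-\mathbf r'_k)/\ell]$.

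In a horizontal stage, the paths spend time at most $1/\rho$ together on an odd site. By (S12), this costs a factor at most $C$. The time of each hop has marginal density at most 2. The contributions with zero or one shared hop are therefore at most $C$.

If both hops $i\to j\to l$ are shared, the time density is $(2\rho)^2$. The wait on $j$ ranges over an interval of length $1/\rho$. Equation (S11) supplies $(m_i+2)^{-1/2}$ before the first hop and $(m_l+2)^{-1/2}$ after the second. Apply Cauchy–Schwarz in the time of the first hop, using (S13) for $\mathcal G_i$ and for the adjoint of $\mathcal G_l$. The norm of this contribution is at most

$$
C\rho^2\cdot\rho^{-1}\cdot\rho^{-1/2}\cdot\rho^{-1/2}=C .
$$

Thus a joint crossing of an empty channel has a cost independent of $\rho$.

Paths that start a horizontal stage more than distance 4 apart do not meet in it. Each period therefore has norm at most $1+CJ(\mathbf r_k-\mathbf r'_k)$, and

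$$
\|\mathcal U\|\le e^{C/\ell}\prod_{k=0}^{T-1}[1+CJ(\mathbf r_k-\mathbf r_k')]. \tag{S14}
$$

*Step 5: averaging over routes.* Let $-1\le k'<k<T$ and $s=\min(k-k',T-k)$. If $s\ge4$, choose $2^j\in(s/4,s/2]$ and the tent of this scale centered nearest to $k$. It is supported in $[0,T]$, vanishes up to time $k'$, and has height at least $2^{j-1}$ at $k$.

Condition on all random variables except this tent's coefficient and $\upsilon_k$. The probability that $\mathbf r_k$ equals a given torus site is then at most

$$
C\,(s^{-3/4}+L^{-1})\,(\ell^{-1}s^{-3/4}+L^{-1}).
$$

For $s<4$, the same bound follows from $\upsilon_k$ alone. Its sum over $k$ is at most $C(\ell^{-1}+L^{-1/2}+TL^{-2})$, which is at most $C/\ell$ for large $L$.

Fix the second route and expand the product in (S14). Estimate the factors of each term in decreasing time order. Since $\sum_jJ(j)\le C$, the terms of degree $p$ sum to at most $(C/\ell)^p$. Hence $\mathbb E\|\mathcal U\|\le1+C/\ell$. ∎

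## IV. Condensation, stiffness, and compressibility

Lemma 3 and Cauchy–Schwarz give

$$
\int d\nu\ge\tfrac12-\epsilon_1,\qquad\int(\mathcal L-1)^2d\nu\le\epsilon_1,\qquad\epsilon_1=C/\ell+o(1). \tag{S15}
$$

We make $\epsilon_1$ small by choosing first $\ell$, then $\mu_0$, and then $L$ large. The threshold for $L$ is uniform on bounded intervals of $\mu$.

*Proof of Theorem 1(b).* Positivity, (S10), and (S15) give $\langle b_z^\dagger\psi,\Phi\rangle\ge(1-C\epsilon_1)\rho/2$ for every even torus site $z$. The vector $\Phi$ does not depend on $z$, and $\|\Phi\|^2\le(1+o(1))\rho/2$. Summing over $z$ gives

$$
\frac2{L^2}\Big\|\sum_{z\ \rm even}b_z^\dagger\psi\Big\|^2\ge(1-C\epsilon_1)\frac{\rho L^2}4\ge(1-C\epsilon_1)\frac N2 .
$$

The left side is one plus the occupation of the uniform orbital on the even columns. The odd-column orbital has the same occupation, by translation invariance. These two orbitals span the modes $0$ and $\mathbf Q$, which proves the first claim. The second follows from $\langle b_i^\dagger b_j\rangle\ge0$. ∎

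*Proof of Theorem 1(c).* Let $p=\lfloor T/(2L)\rfloor$. The endpoints $z=0$ and $z=pL\hat\alpha$ define the same measure $\nu$. By (S15), the two inserted measures differ by at most $2\sqrt{\epsilon_1}$ on any event.

The history $\omega+\gamma$ has winding $W_\alpha(\omega)$ in the first case and $W_\alpha(\omega)+p$ in the second. Therefore

$$
\mathbb P(\mathcal A,\ |W_\alpha|<p/2)\le\mathbb P(\mathcal A,\ |W_\alpha|\ge p/2)+2\sqrt{\epsilon_1}.
$$

These two probabilities sum to $\frac12+o(1)$, so the second is at least $1/5$. Hence

$$
\rho_{s,\alpha}(\tau_*)\ge\frac{p^2}{20\tau_*t}\ge\frac1{100\,\ell t}.
$$

To pass to shorter times, put $I_\alpha=t\sum_i(b_{i+\hat\alpha}^\dagger b_i-{\rm H.c.})$, which is anti-Hermitian. Separate equal and distinct hops in $W_\alpha^2$. This gives

$$
\rho_{s,\alpha}(\tau)=2\langle b_i^\dagger b_{i+\hat\alpha}\rangle-\frac2{tL^2}\int_0^\tau\Big(1-\frac s\tau\Big)\|e^{-s\mathcal H/2}I_\alpha\psi\|^2ds .
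$$

The right side is nonincreasing in $\tau$, so the lower bound holds for all $\tau\le\tau_*$. ∎

The same identity and (S4) give $\rho_{s,x}\le2\langle(n_i+1)n_{i+\hat x}\rangle^{1/2}\le C\sqrt{\bar n}$, as stated in the Letter.

*Proof of Theorem 1(d).* We use the double-commutator argument of Ref. [14]. With $\mu_L=\mu+O(L^{-6})$,

$$
\begin{aligned}
\langle\tilde b_0\mathcal H\tilde b_0^\dagger\rangle+\langle\tilde b_0^\dagger\mathcal H\tilde b_0\rangle
&=-4t-\mu_L+L^{-2}\sum_{i,j}A_{ij}\big(\bar n+\langle b_i^\dagger b_j\rangle\big)\\
&\le-4t-\mu_L+C\bar n.
\end{aligned}
\tag{S16}
$$

Both terms on the left are nonnegative, and $N_0\ge3N/8$ by part (b). The trial state $\tilde b_0^\dagger\psi$ therefore has $N+1$ bosons and energy below $E_0+C_3/L^2$, for a constant $C_3$.

Raising $\mu$ by $C_3/L^2$ thus forces every ground state to contain more than $N$ bosons. Iterating gives

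$$
\bar n(\mu_2)-\bar n(\mu_1)\ge(\mu_2-\mu_1)/C_3-L^{-2}.\qquad∎
$$

## V. Soft-core and hard-core control bounds

*Proof of Theorem 2(a).* Lemma 1 gives $U+\widetilde V(\mathbf q)\ge U-U_*>0$. Complete the square in $H_0$ about $n_*=(\mu+U/2)/(U+\widetilde V(0))$. Comparison with the uniform Fock state of occupation $\lfloor n_*\rfloor$ gives

$$
\tfrac12(U-U_*)\langle(n_i-n_*)^2\rangle\le C+4t\bar n .
$$

Hence $\bar n/n_*\to1$ as $\mu\to\infty$. Parseval's identity then gives $S(\mathbf q)\le L^2\langle(n_i-n_*)^2\rangle\le CL^2\bar n$. ∎

*Proof of Theorem 2(b).* In this proof the constants do not depend on $t$.

The quadratic form with symbol $U+\widetilde V(q_x,0)$ acts within rows. Together with the chemical-potential term, it is minimized by repeating a single row. Lemma 1 therefore gives

$$
H_0\ge\min H_0+\frac{g_y}4\sum_j(n_j-n_{j+\hat y})^2 .
$$

Fix $j$, and let $\Pi$ be the indicator of $n_j\ne n_{j+\hat y}$. Since $E_0\le\min H_0$, we obtain $p=\langle\Pi\rangle\le16t\bar n/g_y$.

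Next, $\langle n_j^2\rangle\le C\bar n(1+\bar n)$. This is immediate for hard-core bosons. Otherwise choose $U'<U$ in the window of Theorem 1. For $U'$, the kernel is the sum of a positive semidefinite kernel $K$ and a repulsive nearest-neighbor term. Thus $\sum A_{ij}n_in_j\ge(U-U')\sum n_i^2$. Equation (S16) gives $\mu+4t\le C(1+\bar n)$, and the claim follows from $E_0\le0$.

Removing a boson at $j$ changes $n_j-n_{j+\hat y}$, so $b_j=\Pi b_j+(1-\Pi)b_j\Pi$. For $i\notin\{j,j+\hat y\}$, this gives

$$
\langle b_i^\dagger b_j\rangle\le\sqrt{\bar n}\,\big(\langle\Pi n_i\rangle^{1/2}+\langle\Pi n_j\rangle^{1/2}\big).
$$

Sum over $i$, using $\sum_i\langle\Pi n_i\rangle=pN$ and $\langle\Pi n_j\rangle^2\le p\langle n_j^2\rangle$. The result is

$$
\frac{N_0}N\le\sqrt p+C[t(1+\bar n)]^{1/4}+\frac2{L^2}.
$$

This implies the stated bound when $t(1+\bar n)\le1$, and the bound is trivial otherwise. Positivity of $\psi$ gives $N_{\mathbf q}\le N_0$ for every $\mathbf q$. ∎
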